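\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\DeclareMathOperator{\Res}{Res}
\newcommand{\bb}{{\boldsymbol\beta}}

\begin{document}

\title{A direct computation of the most singular residues of conformally invariant trilinear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the formula of Beckmann and Clerc expressing the diagonal residues of the conformally invariant trilinear forms on $\mathbb R^d$ through generalized Rankin Cohen operators. One inversion turns the Fourier transform of the kernel into a Riesz potential, from which all these residues and their constants are read off at once. The covariance of the operators follows. The Bernstein-Sato identity is no longer needed, and receives a separate elementary proof.
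\end{abstract}

\section*{Introduction}

Let $E=\mathbb R^d$, $d\geq1$, and $\rho=\frac d2$. The conformal group $G=SO_0(1,d+1)$ acts on functions on $E$ by
\[\pi_\lambda(\sigma)f(x)=\kappa(\sigma^{-1},x)^{\rho+\lambda}f(\sigma^{-1}(x)),\qquad \lambda\in\mathbb C,\]
where $\kappa$ is the conformal factor. For $\bb=(\beta_1,\beta_2,\beta_3)\in\mathbb C^3$, the kernel
\[l_\bb(x,y,z)=|x-y|^{\beta_3}\,|y-z|^{\beta_1}\,|z-x|^{\beta_2}\]
defines a trilinear form $\mathcal L_\bb$ which is invariant under three such actions. Clerc and \O rsted \cite{co} continued it meromorphically in $\bb$. Its \emph{poles of the second type} lie on the planes
\[\mathcal H_k=\{\bb\in\mathbb C^3\ ;\ \beta_1+\beta_2+\beta_3=-2d-2k\},\qquad k\in\mathbb N=\{0,1,\dots\}.\]
The main result of Beckmann and Clerc (\cite{bc}, Theorem 5.1) gives the residue along $\mathcal H_k$ in terms of a product of $k$ explicit fourth order operators, restricted to the diagonal. These products realize the \emph{generalized Rankin Cohen operators} of Ovsienko and Redou \cite{or}.

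The proof in \cite{bc} is an induction on $k$. The case $k=0$ rests on the known value of a triple integral over the sphere. The inductive step is a \emph{Bernstein-Sato identity}, found by means of the Knapp-Stein operators and the generic uniqueness of invariant forms, and completed by a computation which is not reproduced there. Clerc later improved the determination of the Bernstein-Sato polynomial (\cite{c1}, Section 11), while still using uniqueness and the triple integral. He also found a Rodrigues formula for the symbols of the operators (\cite{c2}; see \cite{bck} for a survey).

Here we treat all $k$ at once. The Fourier transform of the kernel is an integral over a single copy of $E$. After an inversion in the variable of integration, the poles of the second type are those of one Riesz distribution (Proposition \ref{key}). The residue is therefore a power of the Laplacian, and what appears is exactly the Rodrigues formula. The argument uses no Bernstein-Sato identity, triple integral, uniqueness theorem or representation theory. Beyond basic Fourier analysis, it quotes only the classical residue \eqref{riesz}. It also corrects the constant printed in \cite{bc} for $k=0$ (see Section 5).

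The ingredients have earlier sources. The Fourier transform in question is the one-loop triangle integral of physicists, and the inversion is the device behind their star-triangle relation \cite{dpp}. Its poles are analysed in \cite{bms} through integrals of three Bessel functions. Kobayashi \cite{ko} used the Fourier transform of a different kernel to obtain Juhl's operators as residues. Lemma \ref{symbol} is a form of computations in \cite{bc} and \cite{c2}, and is proved again below. What we have not found elsewhere is the remark that the inversion leads straight from the kernel to the Rodrigues formula, and so proves the residue theorem.

Section 1 constructs the meromorphic continuation, and Section 2 computes the Fourier transform. Section 3 deduces the residue formula (Theorem \ref{main}) and the covariance of the operators (Theorem \ref{cov}). Section 4 proves the Bernstein-Sato identity by an independent calculation, so that Theorems 4.1, 5.1 and 5.2 of \cite{bc} are all recovered. Section 5 contains two remarks.

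\section{Meromorphic continuation}

Throughout, $s,\lambda,\mu$ are attached to $\bb$ by
\begin{equation}\label{par}
s=\beta_1+\beta_2+\beta_3+2d,\qquad 2\lambda=\beta_1+\beta_3+d,\qquad 2\mu=\beta_1+\beta_2+d .
\end{equation}
Thus $\mathcal H_k=\{s=-2k\}$, and $(\lambda,\mu)$ are affine coordinates on this plane. Let
\[U=\{\bb\in\mathbb C^3\ ;\ \beta_j\notin-d-2\mathbb N,\ j=1,2,3\}.\]
As in \cite{bc}, the residue $\Res(\mathcal L,\bb)$ at $\bb\in\mathcal H_k\cap U$ is the value of $(s+2k)\mathcal L$ at $\bb$.

We recall the basic property of the Riesz distributions (\cite{gs}, Ch.~I, \S3.9). If $\Psi$ is smooth on $\mathbb R^n$, then $\int_{|p|<1}|p|^{s-n}\Psi(p)\,dp$ extends meromorphically from $\Re s>0$ to $\mathbb C$. It has at most simple poles, at $s=-2k$ for $k\in\mathbb N$, with residues
\begin{equation}\label{riesz}
\frac{2\pi^{n/2}}{4^k\,k!\,\Gamma(\frac n2+k)}\ \Delta^k\Psi(0).
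\end{equation}
The continuation is obtained by Taylor's formula, so $\Psi$ may depend holomorphically on parameters.

Put $h_\bb(y,z)=l_\bb(0,y,z)$. For $\varphi$ in the Schwartz space $\mathcal S(E\times E\times E)$ and $\Re\beta_j>0$,
\begin{equation}\label{red}
\mathcal L_\bb(\varphi)=(h_\bb,\Phi),\qquad \Phi(y,z)=\int_E\varphi(x,x+y,x+z)\,dx .
\end{equation}
As $\Phi\in\mathcal S(E\times E)$, it is enough to study $h_\bb$.

\begin{lemma}\label{cont}
For $g\in\mathcal S(E\times E)$, the integral $(h_\bb,g)$ converges absolutely if $\Re\beta_j>-d$ for all $j$ and $\Re s>0$. It extends to a meromorphic family of tempered distributions on $\mathbb C^3$. In $U$ this family has at most simple poles, along the planes $\mathcal H_k$, and its residues there are supported at the origin.
\end{lemma}

\begin{proof}
Choose a radial function $\chi\geq0$ in $\mathcal C^\infty_c(E\times E\setminus\{0\})$ such that $\int_0^\infty\chi(v/t)\,\frac{dt}t=1$ for $v\neq0$. Away from the origin, at most one of $y$, $z$, $y-z$ vanishes. So $h_\bb$ is locally a Riesz distribution in $d$ of the coordinates, times a smooth function which is entire in $\bb$. Hence $\chi h_\bb$ is a meromorphic family of compactly supported distributions, holomorphic on $U$, and integrable when all $\Re\beta_j>-d$.

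The function $t\mapsto(\chi h_\bb,g(t\,\cdot))$ is smooth and even on $\mathbb R$. It decreases rapidly, because $\chi$ vanishes near $0$. As $h_\bb$ is homogeneous of degree $s-2d$,
\[(h_\bb,g)=\frac12\int_{\mathbb R}|t|^{s-1}\big(\chi h_\bb,\,g(t\,\cdot)\big)\,dt ,\]
with absolute convergence in the stated range. Now apply \eqref{riesz} with $n=1$. The residues vanish if $g=0$ near the origin, since the integrand is then zero for small $t$.
\end{proof}

\section{The Fourier transform of the kernel}

Let $\Omega=\{(\xi,\eta)\in E\times E\ ;\ \xi\neq0,\ \eta\neq0\}$. Fix $\psi\in\mathcal C^\infty_c(\Omega)$, and let
\[\widehat\psi(y,z)=\iint e^{-i(y\cdot\xi+z\cdot\eta)}\psi(\xi,\eta)\,d\xi\,d\eta .\]
Assume that $\Re\beta_j<0$ for $j=1,2,3$, and set, for $p\in E$,
\begin{equation}\label{Psi}
\Psi_\bb(p)=\iint\psi(\xi,\eta)\,\frac{|\xi+p|^{2\lambda-s}\,|\eta-p|^{2\mu-s}}{|\xi|^{2\lambda}\,|\eta|^{2\mu}}\,d\xi\,d\eta .
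\end{equation}
The exponents $2\lambda-s=-\beta_2-d$ and $2\mu-s=-\beta_3-d$ have real part $>-d$. So $\Psi_\bb(p)$ is the value at $(-p,p)$ of the convolution of a test function with a locally integrable function. It is smooth in $p$ and holomorphic in $\bb$. At infinity, $|p|^{s-d}\Psi_\bb(p)=O(|p|^{\Re\beta_1-d})$, locally uniformly in $\bb$. It follows that $\int_E|p|^{s-d}\Psi_\bb(p)\,dp$ converges for $\Re s>0$ and extends meromorphically to the whole domain $\{\Re\beta_j<0\}$, with residues given by \eqref{riesz}.

Finally, put
\[\gamma(b)=\frac{\Gamma(\frac{b+d}2)}{\Gamma(-\frac b2)},\qquad \gamma_\bb=\gamma(\beta_1)\gamma(\beta_2)\gamma(\beta_3).\]

\begin{proposition}\label{key}
As meromorphic functions on $\{\Re\beta_j<0,\ j=1,2,3\}$,
\begin{equation}\label{fourier}
(h_\bb,\widehat\psi\,)=2^s\pi^\rho\,\gamma_\bb\int_E|p|^{s-d}\,\Psi_\bb(p)\,dp .
\end{equation}
\end{proposition}

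\begin{proof}
By analytic continuation, we may take the $\beta_j$ real, with $-\frac{2d}3<\beta_j<0$. Then $s>0$. For $-d<b<0$, the function $|y|^b$ is the Fourier transform of $2^b\pi^{-\rho}\gamma(b)|\xi|^{-b-d}$. As products correspond to convolutions,
\begin{equation}\label{conv}
(h_\bb,\widehat\psi\,)=2^s\pi^\rho\gamma_\bb\iint\psi(\xi,\eta)\int_E|q|^{-\beta_1}\,|\eta+q|^{-\beta_2-d}\,|\xi-q|^{-\beta_3-d}\,\frac{dq}{|q|^d}\ d\xi\,d\eta .
\end{equation}
This use of the convolution rule is justified at the end of the proof.

Fix $(\xi,\eta)\in\Omega$, and let $R$ be an orthogonal involution of $E$ which exchanges $\xi/|\xi|$ and $\eta/|\eta|$. In the inner integral, substitute
\[q=|\xi|\,|\eta|\,\frac{Rp}{|p|^2}\,.\]
Then $dq/|q|^d=dp/|p|^d$, and expanding the squares gives
\[|q|=\frac{|\xi|\,|\eta|}{|p|},\qquad|\eta+q|=\frac{|\eta|}{|p|}\,|\xi+p|,\qquad|\xi-q|=\frac{|\xi|}{|p|}\,|\eta-p| .\]
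The inner integral becomes
\[|\xi|^{-2\lambda}|\eta|^{-2\mu}\int_E|p|^{s-d}\,|\xi+p|^{-\beta_2-d}\,|\eta-p|^{-\beta_3-d}\,dp ,\]
and \eqref{fourier} follows.

It remains to justify \eqref{conv}. The Gaussian $e^{-t|y|^2}$ is the Fourier transform of $G_t(\xi)=(4\pi t)^{-\rho}e^{-|\xi|^2/4t}$, so Plancherel's formula gives
\[\big(e^{-t_1|y-z|^2-t_2|z|^2-t_3|y|^2},\widehat\psi\,\big)=(2\pi)^{2d}\iiint\psi(\xi,\eta)\,G_{t_1}(q)\,G_{t_2}(\eta+q)\,G_{t_3}(\xi-q)\,dq\,d\xi\,d\eta .\]
Integration over $t>0$ against $\Gamma(-\frac b2)^{-1}t^{-\frac b2-1}dt$ turns $e^{-t|y|^2}$ into $|y|^b$, and $G_t(\xi)$ into $2^b\pi^{-\rho}\gamma(b)|\xi|^{-b-d}$. Doing this in each $t_j$, with $b=\beta_j$, yields \eqref{conv}. Fubini's theorem applies throughout: all factors other than $\psi$ and $\widehat\psi$ are positive, and both sides of \eqref{fourier} remain finite when these two are replaced by their moduli.
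\end{proof}

\section{Residues and covariant bidifferential operators}

For $\lambda,\mu\in\mathbb C$, the operator of Beckmann and Clerc on $E\times E$ is
\begin{equation}\label{F}
\begin{split}
F_{\lambda,\mu}={}&|y-z|^2\Delta_y\Delta_z\\
&+4(y-z)\cdot\big((\lambda+1)\nabla_y\Delta_z-(\mu+1)\nabla_z\Delta_y\big)\\
&+4(\lambda+1)(\lambda+\rho)\Delta_z+4(\mu+1)(\mu+\rho)\Delta_y-8(\lambda+1)(\mu+1)\nabla_y\cdot\nabla_z .
\end{split}
\end{equation}
The associated bidifferential operators are
\[F^{(k)}_{\lambda,\mu}g(x)=\big(F_{\lambda+k-1,\mu+k-1}\circ\dots\circ F_{\lambda,\mu}\,g\big)(x,x),\qquad F^{(0)}_{\lambda,\mu}g(x)=g(x,x).\]
On $\Omega$, put $m_{\lambda,\mu}=|\xi|^{2\lambda}|\eta|^{2\mu}$, $\ \nabla=\nabla_\xi-\nabla_\eta$ and $\Box=\nabla\cdot\nabla$.

\begin{lemma}\label{symbol}
Let $\mathbf e=e^{-i(y\cdot\xi+z\cdot\eta)}$. Then
\begin{equation}\label{step}
F_{\lambda,\mu}(m_{\lambda,\mu}\,\mathbf e)=-\Box(m_{\lambda+1,\mu+1}\,\mathbf e).
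\end{equation}
Consequently, for $\psi\in\mathcal C^\infty_c(\Omega)$,
\begin{equation}\label{rod}
F^{(k)}_{\lambda,\mu}\widehat\psi\,(0)=(-1)^k\iint\psi\ \frac{\Box^k m_{\lambda+k,\mu+k}}{m_{\lambda,\mu}}\,d\xi\,d\eta .
\end{equation}
\end{lemma}

\begin{proof}
Write $m=m_{\lambda,\mu}$ and $m_+=m_{\lambda+1,\mu+1}$. We have $\nabla\mathbf e=-i(y-z)\mathbf e$ and
\begin{align*}
\nabla m_+&=2m\,\big((\lambda+1)|\eta|^2\xi-(\mu+1)|\xi|^2\eta\big),\\
\Box m_+&=4m\,\big((\lambda+1)(\lambda+\rho)|\eta|^2+(\mu+1)(\mu+\rho)|\xi|^2-2(\lambda+1)(\mu+1)\,\xi\cdot\eta\big).
\end{align*}
So the three lines of \eqref{F}, applied to $m\mathbf e$, give respectively $-m_+\Box\mathbf e$, $\,-2\nabla m_+\cdot\nabla\mathbf e$ and $-\mathbf e\,\Box m_+$. Their sum is the right side of \eqref{step}.

The operators $F$ and $\Box$ commute, as they act on different variables. Hence
\[F_{\lambda+k-1,\mu+k-1}\circ\dots\circ F_{\lambda,\mu}(m\,\mathbf e)=(-\Box)^k(m_{\lambda+k,\mu+k}\,\mathbf e).\]
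Set $y=z=0$ and integrate against $\psi/m$ to get \eqref{rod}.
\end{proof}

\begin{theorem}\label{main}
Let $k\in\mathbb N$ and $\bb\in\mathcal H_k\cap U$, and let $\lambda,\mu$ be given by \eqref{par}. For $f\in\mathcal S(E)$ and $g\in\mathcal S(E\times E)$,
\begin{equation}\label{res}
\Res(\mathcal L,\bb)(f\otimes g)=r_k(\bb)\int_Ef(x)\,F^{(k)}_{\lambda,\mu}g(x)\,dx ,
\end{equation}
where
\[r_k(\bb)=\frac{(-1)^k\,2\pi^d}{16^k\,k!\,\Gamma(\rho+k)}\ \prod_{j=1}^3\frac{\Gamma(\frac{\beta_j+d}2)}{\Gamma(-\frac{\beta_j}2)}\,.\]
\end{theorem}

\begin{proof}
The operators \eqref{F} commute with diagonal translations. By \eqref{red}, it therefore suffices to show that
\begin{equation}\label{resh}
\Res(h,\bb)(g)=r_k(\bb)\,F^{(k)}_{\lambda,\mu}g(0),\qquad g\in\mathcal S(E\times E).
\end{equation}
Both sides are holomorphic on $\mathcal H_k\cap U$. This set is connected, being the complement in $\mathcal H_k$ of a locally finite union of complex lines. So we may restrict to its nonempty open subset where all $\Re\beta_j<0$.

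Let $\psi\in\mathcal C^\infty_c(\Omega)$. By \eqref{fourier} and \eqref{riesz},
\[\Res(h,\bb)(\widehat\psi\,)=4^{-k}\pi^\rho\gamma_\bb\ \frac{2\pi^\rho}{4^k\,k!\,\Gamma(\rho+k)}\ \Delta^k\Psi_\bb(0)=(-1)^kr_k(\bb)\,\Delta^k\Psi_\bb(0).\]
As $s=-2k$, the numerator in \eqref{Psi} is $m_{\lambda+k,\mu+k}(\xi+p,\eta-p)$. For small $p$ it is smooth on the support of $\psi$, and $\Delta_p$ acts on it as $\Box$. Thus \eqref{rod} reads
\[(-1)^k\Delta^k\Psi_\bb(0)=F^{(k)}_{\lambda,\mu}\widehat\psi\,(0),\]
which proves \eqref{resh} for $g=\widehat\psi$.

In other words, the two distributions in \eqref{resh} have the same Fourier transform on $\Omega$. Both are supported at the origin (Lemma \ref{cont}), so their Fourier transforms are polynomials, and agree everywhere.
\end{proof}

In \cite{bc}, a point of $\mathcal H_k$ is written $\bb=(\beta_1^0-2k,\beta_2^0,\beta_3^0)$ with $\bb^0\in\mathcal H_0$, and the product $F_{\lambda+k-1,\mu+k-1}\circ\dots\circ F_{\lambda,\mu}$ is called $C^{(k)}_{\bb^0}$. With $(a)_k=a(a+1)\cdots(a+k-1)$, the functional equation of $\Gamma$ gives
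\[\gamma(b)=(-1)^k\big(-\tfrac b2\big)_k\big(-\tfrac b2-\rho+1\big)_k\ \gamma(b-2k).\]
Theorem \ref{main} then takes the form of \cite{bc}, Theorem 5.1.

\begin{corollary}\label{cor}
With this notation, assume that $\bb\in U$ and $\beta_1^0\notin\{0,2,\dots,2k-2\}$. Then
\[\Res(\mathcal L,\bb)(f\otimes g)=\frac{r_0(\bb^0)}{16^k\,k!\,(\rho)_k\,\big(-\frac{\beta^0_1}2\big)_k\,\big(-\frac{\beta^0_1}2-\rho+1\big)_k}\int_Ef(x)\,\big(C^{(k)}_{\bb^0}g\big)(x,x)\,dx .\]
\end{corollary}

The operators $F^{(k)}_{\lambda,\mu}$ now inherit their covariance from the kernel.

\begin{theorem}\label{cov}
Let $\lambda,\mu\in\mathbb C$ and $k\in\mathbb N$. Let $g\in\mathcal C^\infty_c(E\times E)$, and let $\sigma\in G$ be defined on both projections of the support of $g$. Then
\[F^{(k)}_{\lambda,\mu}\big(\pi_\lambda(\sigma)\otimes\pi_\mu(\sigma)\,g\big)=\pi_{\lambda+\mu+\rho+2k}(\sigma)\,F^{(k)}_{\lambda,\mu}g .\]
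\end{theorem}

\begin{proof}
The relation $|\sigma(x)-\sigma(y)|^2=\kappa(\sigma,x)\kappa(\sigma,y)|x-y|^2$ holds for similarities and for the inversion, hence for all $\sigma\in G$. For $\Re\beta_j>0$, a change of variables then shows that $\mathcal L_\bb$ is invariant under $\pi_{\lambda_1}\otimes\pi_\lambda\otimes\pi_\mu$, where $2\lambda_1=\beta_2+\beta_3+d$. By analytic continuation, so is its residue on $\mathcal H_k\cap U$, where $-\lambda_1=\lambda+\mu+\rho+2k$.

The pairing $\int_Ef_1f_2$ is invariant under $\pi_{\lambda_1}\otimes\pi_{-\lambda_1}$. Letting $f$ in \eqref{res} range over the test functions supported where $\sigma$ is defined, we get the assertion whenever $\bb\in\mathcal H_k\cap U$ and $r_k(\bb)\neq0$. This covers a dense set of pairs $(\lambda,\mu)$, and the general case follows by continuity.
\end{proof}

\section{An elementary proof of the Bernstein-Sato identity}

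With $\lambda,\mu$ as in \eqref{par}, the operator $B_\bb$ of \cite{bc} is
\begin{equation*}
\begin{split}
B_\bb={}&|y-z|^2\Delta_y\Delta_z-4(y-z)\cdot(\lambda\nabla_y\Delta_z-\mu\nabla_z\Delta_y)\\
&+4\lambda(\lambda+1-\rho)\Delta_z+4\mu(\mu+1-\rho)\Delta_y-8\lambda\mu\,\nabla_y\cdot\nabla_z .
\end{split}
\end{equation*}
We split it into second order operators. For a parameter $q\in E$, put $V=y\Delta_y-2\lambda\nabla_y$ and
\[Y_q=|y-q|^2\Delta_y-4\lambda(y-q)\cdot\nabla_y+4\lambda(\lambda+1-\rho)=|q|^2\Delta_y-2q\cdot V+Y_0 .\]
Define $W$ and $Z_q$ in the same way as $V$ and $Y_q$, with $(z,\mu)$ in place of $(y,\lambda)$. Comparing terms,
\begin{equation}\label{split}
B_\bb=Z_0\Delta_y-2\,W\cdot V+\Delta_zY_0 .
\end{equation}
The triple $(\Delta_y,V,Y_0)$ is the Thomas-Todorov operator in flat coordinates. The idea of contracting two such operators is taken from the weight-shifting formalism of \cite{kks}, but no result of that theory is used.

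\begin{theorem}\label{bs}
Let $\bb+2_1=(\beta_1+2,\beta_2,\beta_3)$. Then
\[B_\bb\,l_{\bb+2_1}=(\beta_1+2)(\beta_1+d)(s-d+2)\,s\ l_\bb ,\]
pointwise for distinct $x,y,z$, and as meromorphic families of distributions.
\end{theorem}

\begin{proof}
The pointwise identity implies the other one, since the kernels are of class $\mathcal C^4$ when the $\Re\beta_j$ are large. By translation, take $x=0$. Put $u=|y|^2$, $v=|z|^2$, $w=|y-z|^2$, so that $l_{\bb+2_1}$ becomes
\[K=u^av^bw^c,\qquad 2a=\beta_3,\quad2b=\beta_2,\quad2c=\beta_1+2 .\]
With $\nu=c+\rho-1$, we have $\lambda=a+\nu$ and $\mu=b+\nu$. As $2y\cdot(y-z)=u+w-v$,
\[\nabla_yK=2\Big(\frac{a\,y}u+\frac{c\,(y-z)}w\Big)K,\qquad\Delta_yK=4\Big(\frac{\lambda a}u+\frac{\lambda c}w-\frac{ac\,v}{uw}\Big)K .\]
Now use $\lambda+1-\rho=a+c$, and $2(y-q)\cdot(y-p)=|y-q|^2+|y-p|^2-|q-p|^2$ for $p=0$ and $p=z$. This gives
\begin{equation}\label{Y}
Y_qK=4\Big(\lambda a\,\frac{|q|^2}u+\lambda c\,\frac{|q-z|^2}w-ac\,\frac{v\,|q-y|^2}{uw}\Big)K .
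\end{equation}

By \eqref{split}, $B_\bb K$ is the image of the polynomial $q\mapsto Y_qK$ under the linear map
\[T:\ |q|^2f_0-2q\cdot\mathbf f+f_1\ \longmapsto\ Z_0f_0-2\,W\cdot\mathbf f+\Delta_zf_1 ,\]
where $f_0,\mathbf f,f_1$ are functions of $(y,z)$. Clearly $T(|q|^2f)=Z_0f$ and $T(|q-y|^2f)=Z_yf$. Moreover
\[W\cdot(zf)=v\Delta_zf+2(1-\mu)\,z\cdot\nabla_zf-2\mu d\,f,\qquad\Delta_z(vf)=v\Delta_zf+4z\cdot\nabla_zf+2d\,f,\]
so the derivatives cancel in $T(|q-z|^2f)$, which equals $4(\mu+1)(\mu+\rho)f$.

Formula \eqref{Y}, with $y$ and $z$ exchanged, applies to $K/u$ and to $vK/(uw)$, because in both the exponents of $v$ and $w$ still add up to $b+c$. At $q=0$ and $q=y$ respectively, it gives
\[Z_0\Big(\frac Ku\Big)=4c\nu\,\frac Kw,\qquad Z_y\Big(\frac{vK}{uw}\Big)=4(b+1)(b+\rho)\,\frac Kw .\]
Applying $T$ to \eqref{Y}, we therefore find
\[B_\bb K=16c\,\big[\lambda a\nu+\lambda(\mu+1)(\mu+\rho)-a(b+1)(b+\rho)\big]\frac Kw .\]
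Since $(\mu+1)(\mu+\rho)-(b+1)(b+\rho)=\nu(\mu+b+\rho+1)$ and $\lambda+b=a+\mu$, the bracket equals
\[\nu\big[(\mu+1)(\mu+\rho)+a(a+2\mu+\rho+1)\big]=\nu(a+\mu+1)(a+\mu+\rho).\]
It remains to note that $2c=\beta_1+2$, $\ 2\nu=\beta_1+d$, $\ 2(a+\mu)=s-d$ and $K/w=l_\bb$.
\end{proof}

\section{Final remarks}

\noindent
{\bf 1.} The constant on the first plane, called $c_0$ in \cite{bc}, is
\[r_0(\bb)=\frac{2\pi^d}{\Gamma(\rho)}\prod_{j=1}^3\frac{\Gamma(\frac{\beta_j+d}2)}{\Gamma(-\frac{\beta_j}2)}\,.\]
Proposition 2.1 of the arXiv version of \cite{bc} has $\Gamma(\frac{-\beta_j-d}2)$ in the denominators, and a different positive prefactor. That value cannot be right. For $d=3$ and $\bb=(-2,-2,-2)$ it is negative, whereas the residue is a limit, as $s\downarrow0$, of the positive measures $s\mathcal L_\bb$. The formula above gives $4\pi^4$ at this point. The ratio $r_k(\bb)/r_0(\bb^0)$ in Corollary \ref{cor} is exactly the one in \cite{bc}.

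\medskip
\noindent
{\bf 2.} Formula \eqref{fourier} explains the four factors in Theorem \ref{bs}. By \eqref{step}, replacing $\bb$ by $\bb+2_1$ and $\widehat\psi$ by $F_{\lambda,\mu}\widehat\psi$ replaces $\Psi_\bb$ by $-\Delta\Psi_\bb$. The same shift multiplies the constant $2^s\gamma_\bb$ by $-(\beta_1+2)(\beta_1+d)$. The other two factors come from the classical identity $\Delta|p|^{s-d+2}=(s-d+2)\,s\,|p|^{s-d}$.

\end{document}
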